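\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}

\begin{document}

\title{A note on Markov quasi-similarity of affine maps of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A05, 37A30, 37A35}

\begin{abstract}
We give an elementary proof of the theorem of Fr\k{a}czek and
Lema\'nczyk that Markov quasi-similar ergodic automorphisms need not
be weakly isomorphic. The examples are two affine maps of the
three-dimensional torus, and the proof uses only Fourier series. The
intertwining Markov operator is a sum of three terms and has a
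bounded inverse.
\end{abstract}

\maketitle

\section*{Introduction}
Joinings of dynamical systems can be described in the language of
Markov operators, see \cite{Gl}. Let $T_s$, $s=0,1$, be an
automorphism of a standard probability space $(X_s,\mu_s)$ and let
$U_{T_s}f=f\circ T_s$ be its {\em Koopman operator}. A linear
contraction $J:L^2(X_0,\mu_0)\to L^2(X_1,\mu_1)$ is {\em Markov} if
$Jf\geq0$ whenever $f\geq0$ and
$J{\mathbf 1}={\mathbf 1}=J^\ast{\mathbf 1}$. Conditional
expectations and compositions with measure-preserving maps are
Markov, and so are products, adjoints and convex combinations of
Markov operators. The joinings of $T_0$ and $T_1$ correspond to the
Markov operators for which
\begin{equation}\label{inter}
J\circ U_{T_0}=U_{T_1}\circ J.
\end{equation}
If one of these operators has dense range then $T_1$ is called a
{\em Markov quasi-image} of $T_0$. Two automorphisms are {\em Markov
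quasi-similar} if each is a Markov quasi-image of the other. They are
{\em Markov quasi-affine} if (\ref{inter}) holds for an injective
Markov operator with dense range.

Markov quasi-similarity was introduced by Vershik \cite{Ve}, who
asked whether it differs from isomorphism. Every factor is a Markov
quasi-image, so {\em weakly isomorphic} automorphisms (each being a
factor of the other) are Markov quasi-similar. The essential form of
the question is therefore the following:
\begin{equation}\label{question}
\begin{array}{l}
\mbox{\em Must two Markov quasi-similar ergodic automorphisms}\\
\mbox{\em be weakly isomorphic?}
\end{array}
\end{equation}

Fr\k{a}czek and Lema\'nczyk \cite{Fr-Le} proved that the answer is
negative, even for Markov quasi-affine automorphisms. Their examples
are $\Z_2^{\Z}$-extensions of an adding machine. Their operator is an
infinite convex combination of isometries, whose weights come from a
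convolution problem in $l^2(\Z)$. Ergodicity and the absence of weak
isomorphism are taken from the construction in \cite{Le}. A much
shorter argument follows from the work of Ryzhikov and Thouvenot
\cite{Ry-Th}. They intertwine two Bernoulli shifts of different
entropies by the infinite tensor power of a $2\times2$ Markov matrix.
That these shifts are not weakly isomorphic is a consequence of the
Kolmogorov--Sinai entropy theory. Thus both proofs work on infinite
products, and both leave the task of distinguishing the two systems
to a substantial theorem proved elsewhere.

The aim of this note is to answer (\ref{question}) without either of
these ingredients. Fix an irrational $\alpha\in\R$. On the torus
$X=\R^3/\Z^3$ with Lebesgue measure consider the automorphisms
\begin{equation}\label{maps}
T_s(x,y,z)=(x+\alpha,\;y+2x,\;z+2y+sx),\qquad s=0,1.
\end{equation}
We show that they are ergodic, that neither is a factor of the other,
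and that they are intertwined by a Markov operator with bounded
inverse (Theorem~\ref{main} below). The operator exists because one
of the integers $n$, $m$, $m+n$ is always even. A factor map does not
exist because $2k\pm1$ is always odd. The same pair answers a
question from \cite{Ha-Mo}, see Section~\ref{final}.

The idea of taking a convex combination of intertwining operators,
none of which has dense range, is due to \cite{Fr-Le}. Transferring
functions through a common finite cover is familiar from Sunada's
method in spectral geometry \cite{Su}, \cite{Be}. The computation
which distinguishes $T_0$ from $T_1$ is of a classical kind, see
Anzai \cite{An} and Abramov \cite{Ab}. No result of these papers is
used in the proof.

\section{A functional equation on the torus}\label{equation}
We write $e(t)=e^{2\pi it}$ and $\chi_{k,m,n}(x,y,z)=e(kx+my+nz)$.
The Fourier coefficient of $f\in L^2(X)$ at $\chi_{k,m,n}$,
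$(k,m,n)\in\Z^3$, is denoted by $\widehat f(k,m,n)$.

\begin{Lemma}\label{even}
Let $s\in\{0,1\}$, $j\in\Z$ and $|\la|=1$. Assume that
$0\neq f\in L^2(X)$ and
\[
f\circ T_s=\la\, e(jx)\,f.
\]
Then $j$ is even and $f$ is a constant multiple of $\chi_{k,j/2,0}$,
where $k\in\Z$ and $e(k\alpha)=\la$. In particular (take $j=0$,
$\la=1$), $T_s$ is ergodic.
\end{Lemma}
\begin{proof}
Since $\chi_{k,m,n}\circ T_s=e(k\alpha)\chi_{k+2m+sn,\,m+2n,\,n}$,
the equation reads
\[
e(k\alpha)\,\widehat f(k,m,n)=\la\,\widehat f(k+2m+sn-j,\;m+2n,\;n).
\]
Hence $|\widehat f|$ is constant along the orbits of
$(k,m,n)\mapsto(k+2m+sn-j,m+2n,n)$. Being square summable, it
vanishes on the infinite orbits. Therefore $\widehat f(k,m,n)\neq0$
forces first $n=0$, then $2m=j$, and then $e(k\alpha)=\la$. As
$\alpha$ is irrational, the last equality holds for at most one $k$.
\end{proof}

\section{Two affine maps which are Markov quasi-similar and not
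weakly isomorphic}\label{example}
Formula (\ref{maps}) also defines $T_0$ and $T_1$ on $\R^3$. There
they are conjugate by each of the affine bijections
\begin{align*}
L_1(x,y,z)&=(x,\;y,\;z-\tfrac y2),\\
L_2(x,y,z)&=(x+\tfrac\alpha4,\;y+\tfrac x2,\;z),\\
L_3(x,y,z)&=(x+\tfrac\alpha4,\;y+\tfrac x2+\tfrac\alpha4,\;
z+\tfrac x2).
\end{align*}
Indeed, by substitution,
\begin{equation}\label{conj}
\begin{aligned}
L_1T_1(x,y,z)=T_0L_1(x,y,z)&=(x+\alpha,\;y+2x,\;z+\tfrac{3y}2),\\
L_2T_1(x,y,z)=T_0L_2(x,y,z)&=(x+\tfrac{5\alpha}4,\;
y+\tfrac{5x}2+\tfrac\alpha2,\;z+2y+x),\\
L_3T_1(x,y,z)=T_0L_3(x,y,z)&=(x+\tfrac{5\alpha}4,\;
y+\tfrac{5x}2+\tfrac{3\alpha}4,\;z+2y+\tfrac{3x+\alpha}2).
\end{aligned}
\end{equation}

The linear part of $L_r$ sends $2\Z^3$ into $\Z^3$. So $L_r$ induces
an affine map of the torus $Y=\R^3/2\Z^3$ onto $X$, and such a map
preserves normalized Haar measure. Identify $L^2(X)$ with the
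$\Z^3$-periodic functions in $L^2(Y)$ and let
\[
EF(w)=\frac18\sum_{v\in\Z^3/2\Z^3}F(w+v)
\]
be the conditional expectation onto this subspace. We have
$E(F\circ T_1)=(EF)\circ T_1$, because the linear part of $T_1$
permutes $\Z^3/2\Z^3$. By (\ref{conj}), the Markov operators on
$L^2(X)$ given by
\[
J_rf=E(f\circ L_r)\quad(r=1,2,3),\qquad J=\tfrac15(3J_1+J_2+J_3)
\]
all satisfy (\ref{inter}).

\begin{Lemma}\label{invertible}
$J$ has a bounded inverse.
\end{Lemma}
\begin{proof}
For $(k,m,n)\in\Z^3$ we have
\begin{align*}
\chi_{k,m,n}\circ L_1&=\chi_{k,\,m-n/2,\,n},\\
\chi_{k,m,n}\circ L_2&=e(k\alpha/4)\,\chi_{k+m/2,\,m,\,n},\\
\chi_{k,m,n}\circ L_3&=e((k+m)\alpha/4)\,\chi_{k+(m+n)/2,\,m,\,n}.
\end{align*}
The operator $E$ fixes a character of $Y$ if its three indices are
integers, and annihilates it otherwise. Write
$L^2(X)=H_1\oplus H_2\oplus H_3$, where the summands are the closed
spans of the characters $\chi_{k,m,n}$ with
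\[
H_1:\ n\text{ even};\qquad H_2:\ n\text{ odd},\ m\text{ even};\qquad
H_3:\ n\text{ odd},\ m\text{ odd}.
\]
Up to factors of modulus one, $J_r$ permutes the characters spanning
$H_r$, so it restricts to a unitary operator of $H_r$. On $H_2$ we
have $J_1=J_3=0$, and on $H_3$ we have $J_1=J_2=0$. Thus $5J$ is
unitary on each of these two spaces. Finally, $J_2$ and $J_3$ do not
change $n$, so they preserve $H_1$. On $H_1$,
\[
5J=3J_1\bigl(Id+\tfrac13J_1^{-1}(J_2+J_3)\bigr),
\]
which is invertible since
$\|\tfrac13J_1^{-1}(J_2+J_3)\|\leq\tfrac23<1$.
\end{proof}

Koopman operators are unitary, so taking adjoints in (\ref{inter})
gives $J^\ast\circ U_{T_1}=U_{T_0}\circ J^\ast$. By
Lemma~\ref{invertible}, both $J$ and $J^\ast$ are bijective. Hence
$T_0$ and $T_1$ are Markov quasi-similar and Markov quasi-affine. It
remains to distinguish them.

\begin{Lemma}\label{nofactor}
Neither of $T_0$, $T_1$ is a factor of the other.
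\end{Lemma}
\begin{proof}
Let $\{s,t\}=\{0,1\}$ and suppose that a measurable map
$(\xi,\eta,\zeta):X\to X$ carries $T_s$ to $T_t$. This means that,
almost everywhere and modulo $1$,
\[
\xi\circ T_s=\xi+\alpha,\qquad \eta\circ T_s=\eta+2\xi,\qquad
\zeta\circ T_s=\zeta+2\eta+t\xi.
\]
The function $\xi-x$ is $T_s$-invariant, so $\xi=x+a$ for a constant
$a$. Lemma~\ref{even} applied to $e(\eta)$ with $j=2$ now gives
$\eta=y+kx+b$ for some $k\in\Z$ and a constant $b$. Consequently
\[
(\zeta-z)\circ T_s=(\zeta-z)+(2k+t-s)x+2b+ta.
\]
Since $2k+t-s$ is odd, this contradicts Lemma~\ref{even} applied to
$e(\zeta-z)$.
\end{proof}

The three lemmas together give the result of \cite{Fr-Le}, with an
invertible operator.

\begin{Th}\label{main}
The automorphisms $T_0$ and $T_1$ are ergodic, they are intertwined
by a Markov operator with bounded inverse, and neither is a factor of
the other. In particular, they are Markov quasi-similar, and even
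Markov quasi-affine, without being weakly isomorphic.\qed
\end{Th}

\begin{Remark}
None of $J_1$, $J_2$, $J_3$ is injective or has dense range. Each of
them is isometric on the span of a subgroup of characters of index
two ($n$ even, $m$ even and $m+n$ even, respectively) and annihilates
all other characters. The construction works because these three
subgroups cover $\Z^3$. The weight $3$ serves only to exclude
cancellation on $H_1$.
\end{Remark}

\section{Final remarks and a problem}\label{final}
The invertibility in Theorem~\ref{main} is not shared by the tensor
power used in \cite{Ry-Th}. There the $2\times2$ Markov operator has
singular values $1$ and $\rho$ with $0<\rho<1$. Its infinite tensor
power therefore multiplies the norm of a product of $N$ distinct
centered coordinates by $\rho^N$, and is not bounded below.

An automorphism $T$ has {\em quasi-discrete spectrum} \cite{Ab} if
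$L^2$ is spanned by functions of modulus one which become constant
after finitely many applications of $f\mapsto(f\circ T)/f$. Haase and
Moriakov \cite{Ha-Mo} studied whether a Markov quasi-image (a Markov
quasi-factor, in their terminology) of a totally ergodic system with
quasi-discrete spectrum must be a factor of it. They proved this
under an algebraic assumption which covers the skew shift
$(x,y)\mapsto(x+\alpha,x+y)$, and left the general case open.

For $T_0$, three applications of $f\mapsto(f\circ T_0)/f$ turn any
character into a constant. Moreover, by Lemma~\ref{even} with $j=0$,
every eigenvalue of $U_{T_0}$ has the form $e(k\alpha)$. No
non-trivial root of unity has this form, so $T_0$ is totally ergodic.
Theorem~\ref{main} therefore settles the general case.

\begin{Cor}
A Markov quasi-image of a totally ergodic automorphism with
quasi-discrete spectrum need not be a factor of it.\qed
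\end{Cor}

\begin{Prob}
Abramov \cite{Ab} classified totally ergodic automorphisms with
quasi-discrete spectrum up to isomorphism by means of their groups of
quasi-eigenvalues. What is the corresponding classification up to
Markov quasi-similarity?
\end{Prob}

\end{document}
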